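# A short proof that generalized Zetterberg codes have covering radius at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiong and Yan proved that every generalized Zetterberg code $C_s(q_0)$ has covering radius at most 3. We prove a stronger statement in a few lines, using the pigeonhole principle and the fact that a quadratic equation has at most two roots. The proof is the same for all finite fields and uses no characters, discriminants or trace conditions. We also recover their theorems on the exact radius. For even $q_0$, we extend the range of odd $s\ge3$ with radius 2 from $s\le q_0/2$ to $s<q_0$.

## 1. Introduction

Let $q_0$ be a prime power, $s\ge1$ and $q=q_0^s$. Put
$$k=\mathbb F_{q_0},\qquad F=\mathbb F_q,\qquad E=\mathbb F_{q^2}.$$
For $x\in E$ write $\bar x=x^q$ and $N(x)=x\bar x\in F$. The group $H=\{x\in E:N(x)=1\}$ has order $q+1$. The generalized Zetterberg code is
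$$C_s(q_0)=\Big\{(c_x)_{x\in H}\in k^H:\ \sum_{x\in H}c_xx=0\Big\}.$$
The distance from a word $(c_x)$ to the code is the least number of elements of $H$ needed to write its syndrome $\sum c_xx$ as a $k$-linear combination. The covering radius $\rho_s=\rho(C_s(q_0))$ is the largest such distance.

The main theorem of Xiong and Yan [8, Theorems 3 and 4] is that $\rho_s\le3$ for all $q_0$ and $s$. We prove it in the following form.

**Theorem 1.** *For every prime power $q$ and all $\alpha,a,b,c\in E^*$, there are $x,y,z\in H$ with*
$$\alpha=ax+by+cz.$$
*In particular, $\rho(C_s(q_0))\le3$ for all $q_0$ and $s$.*

### Previous proofs

For odd $q_0$, the bound is due to Shi, Helleseth and Özbudak [4] and Shi, Li, Helleseth and Özbudak [5]. Xiong and Yan [8] proved it for all $q_0$. They use Weil bounds for multiplicative character sums when $q$ is odd and for additive character sums when $q$ is even, and they check two small cases by computer. Li, Li, Luo and Sun [2] extended the bound to generalized covering radii.

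The simplest earlier arguments known to me are pigeonhole proofs of the case $a=b=c=1$, which suffices for the bound.

- Covert, Demiroğlu Karabulut and Pakianathan [1] treat $q\equiv3\pmod 4$, in the language of unit vectors.
- Mináč, Nguyen and Tân [3] treat all $q$, separating the odd and even cases.
- Shi, Li, Xia, Helleseth and Özbudak [6] treat characteristic 3. They observe that $x\mapsto N(\alpha-x)$ is at most two-to-one on $H$.

Each of these proofs has three steps. It first finds a criterion, depending on the characteristic, for an element to lie in $H+H$. It then counts the norms that satisfy the criterion. Finally it shows that one of these norms has the form $N(\alpha-x)$.

### What is new

The pigeonhole step and the two-to-one observation are thus already in the literature. Our simplification is that the first two steps can be dropped, because the two-to-one observation applies to *both* sides of the equation $N(\alpha-ax)=N(b+cw)$. We never determine which elements are sums of two terms. This removes every distinction between fields and allows arbitrary nonzero coefficients at no cost. **Section 2 is the entire proof.**

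Sections 3–5 are not needed for Theorem 1. They reprove the theorems of [8] on the exact radius. Their main new ingredient is a polynomial criterion in characteristic two (Proposition 4). It settles all odd $s$ with $q_0/2<s<q_0$, which answers part of the open question in [8]. No result of [1–6] or [8] is used in any proof.

## 2. Proof of Theorem 1

For $u,v\in E^*$, the map $H\to F$, $x\mapsto N(u+vx)$, is at most two-to-one. Indeed, since $\bar x=1/x$, the equation $N(u+vx)=t$ is the quadratic equation
$$(u+vx)(\bar ux+\bar v)=tx,$$
with leading coefficient $\bar uv\ne0$. So the image contains at least $(q+1)/2$ of the $q$ elements of $F$, and any two such images meet. Hence there are $x,w\in H$ with
$$N(\alpha-ax)=N(b+cw).$$
Elements of equal norm differ by a factor $y\in H$. (If the norm is zero, both elements are zero and we take $y=1$.) Thus $\alpha-ax=y(b+cw)$, that is,
$$\alpha=ax+by+c(wy).$$
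Taking $a=b=c=1$ shows that every nonzero syndrome is a sum of three elements of $H$, so $\rho_s\le3$. ∎

For odd $q_0$, the half-Zetterberg code keeps one coordinate from each pair $\pm x\in H$. It therefore has the same covering radius, and all results on $\rho_s$ apply to it too.

## 3. The exact radius

**Theorem 2.**

**(a)** *We have $\rho_1=1$ for even $q_0$ and $\rho_1=2$ for odd $q_0$. If $s\ge2$, then $\rho_s\in\{2,3\}$.*

**(b)** *If $r\mid s$ and $\rho_r=3$, then $\rho_s=3$.*

**(c)** *If $s$ is even, then $\rho_s=3$, except that $\rho_2=2$ for even $q_0$.*

**(d)** *Let $q_0$ be even and $s\ge3$ odd. If $s<q_0$, then $\rho_s=2$. If $q_0\le4$ and $s>q_0$, or if*
$$\sqrt q\ge4q_0(q_0/2)^{q_0},\tag{1}$$
*then $\rho_s=3$.*

**(e)** *Let $q_0=2m+1$ and let $s\ge3$ be odd. If $s<1+\frac12\big(\sqrt{q_0}-1/\sqrt{q_0}\big)$, then $\rho_s=2$. If*
$$q-\big((m-3)2^{m-1}+2\big)\sqrt q>3\cdot2^{m-1}-1,\tag{2}$$
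*then $\rho_s=3$.*

Parts (a), (b), (c) and (e) are in [8], and partly in [4, 5]. Part (d) contains the corresponding results of [8], where radius 2 is proved for $s\le q_0/2$. Theorem 2 does not decide the remaining odd $s$ between the thresholds in (d) and (e).

Call $t\in F$ **deep** if it is not of the form $N(a+bx)$ with $a,b\in k$ and $x\in H$. Elements of equal norm differ by a factor in $H$, so a syndrome needs three terms exactly when its norm is deep. Every element of $E$ is a syndrome by Theorem 1, and $N:E\to F$ is onto. Therefore
$$\rho_s=3\iff F\text{ contains a deep element}.$$
Let $Q=\{a^2:a\in k\}$. Note that $0\in Q$, and that $Q=k$ when $q_0$ is even.

**Lemma 3.** *An element $t\in F$ is deep if and only if $t\notin Q$ and*
$$P_{a,b}(X)=abX^2+(a^2+b^2-t)X+ab$$
*splits over $F$ for all $a,b\in k^*$.*

*Proof.* The norms $N(a+bx)$ with $ab=0$ form the set $Q$. Let $t\notin Q$ and $ab\ne0$. For $x\in H$, the equation $N(a+bx)=t$ is equivalent to $P_{a,b}(x)=0$.

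The roots of $P_{a,b}$ in $E$ have the form $x,1/x$. They are distinct, because $x=\pm1$ would give $t=(a\pm b)^2$. Conjugation either swaps them, which means that they lie in $H$, or fixes them, which means that they lie in $F$. Exactly one of these alternatives holds. ∎

*Proof of (a)–(c).* A syndrome is a $k$-multiple of an element of $H$ exactly when its norm lies in $Q$. So $\rho_s=1$ exactly when $F=Q$, that is, when $s=1$ and $q_0$ is even. If $s=1$, then $\dim_kE=2$, so $\rho_1\le2$. Together with Theorem 1 this gives (a).

By Lemma 3, a deep element stays deep when $F$ is enlarged. This gives (b).

If $s$ is even, every quadratic over $\mathbb F_{\sqrt q}$ splits over $F$, so every $t\in\mathbb F_{\sqrt q}\setminus Q$ is deep. (This subfield argument also appears in [2].) Such a $t$ exists unless $s=2$ and $q_0$ is even. That case is treated in Section 4.1. ∎

For (e) and for condition (1) we need two standard estimates. They are the Hasse–Weil bound for the curves $Y^2=g(X)$ and $Y^2+Y=R(X)$; see [7, Sections 3.7 and 5.2].

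**(W1)** Let $K$ be a finite field of odd order with quadratic character $\chi_K$, and let $g\in K[X]$ be squarefree of degree $n\ge1$. Then $\big|\sum_{x\in K}\chi_K(g(x))\big|$ is at most $(n-1)\sqrt{|K|}$ for odd $n$, and at most $1+(n-2)\sqrt{|K|}$ for even $n$.

**(W2)** Let $q$ be even and $\psi(y)=(-1)^{\operatorname{Tr}_{F/\mathbb F_2}(y)}$. Let $R=\sum_{i=1}^nc_i/(X+u_i)$ with $n\ge1$, distinct $u_i\in F$, and $c_i\in F^*$. Then
$$\Big|\sum_{t\in F\setminus\{u_1,\dots,u_n\}}\psi(R(t))\Big|\le1+(2n-2)\sqrt q.$$

## 4. Characteristic two

Let $q_0$ be even and $t\in F\setminus k$. Separate the even and odd terms of the characteristic polynomial of $t$:
$$f(X)=\prod_{i=0}^{s-1}\big(X+t^{q_0^i}\big)=A(X)^2+XB(X)^2,\qquad A,B\in k[X].$$

**Proposition 4.** *The element $t$ is deep if and only if $X^{q_0}+X$ divides $AB$.*

*Proof.* By the usual trace test for quadratics, $P_{a,b}$ splits over $F$ exactly when $\psi\big(ab/(t+a^2+b^2)\big)=1$. This equality holds trivially if $ab=0$. For $u\in k$ put
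$$W_u=\{ab:\ a,b\in k,\ (a+b)^2=u\}.$$
By Lemma 3, $t$ is deep if and only if
$$\psi\big(c/(t+u)\big)=1\qquad\text{for all }u\in k,\ c\in W_u.\tag{3}$$

We have $W_0=k$. For $u\ne0$, the substitution $\tau=a/(a+b)$ gives
$$W_u=\{u(\tau^2+\tau):\tau\in k\}=u\cdot\ker\operatorname{Tr}_{k/\mathbb F_2}.$$
So the orthogonal complement of $W_u$ under the trace form of $k/\mathbb F_2$ is $\{0\}$ if $u=0$, and $\{0,1/u\}$ otherwise. In both cases, condition (3) at $u$ says that $\lambda(1+u\lambda)=0$, where
$$\lambda=\operatorname{Tr}_{F/k}\frac1{t+u}=\frac{f'(u)}{f(u)}=\frac{B(u)^2}{f(u)}.$$
Since $1+u\lambda=A(u)^2/f(u)$, this is equivalent to $A(u)B(u)=0$. ∎

The conditions $\lambda(1+u\lambda)=0$, written in terms of $1/t$, are the criterion of [8, Theorem 7].

### 4.1. Small $s$

Suppose that $s$ is odd or $s=2$. We have $A\ne0$ because $f(0)\ne0$. We also have $B\ne0$: either $f$ has odd degree, or $s=2$ and $B^2=t+t^{q_0}\ne0$.

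The degrees of $A^2$ and $XB^2$ are distinct and at most $s$, so $\deg AB\le s-1$. By Proposition 4, a deep element can exist only if $s>q_0$. This proves the first assertion of (d) and the remaining case of (c).

### 4.2. Large $s$

Let $V$ be the additive group of rational functions $\sum_{u\in k}c_u/(X+u)$ with $c_u\in W_u$. Its order is $M=2(q_0/2)^{q_0}$. For $t\notin k$, the map $R\mapsto\psi(R(t))$ is a character of $V$. By (3), it is trivial exactly when $t$ is deep. So the number $D$ of deep elements satisfies
$$MD=\sum_{R\in V}\ \sum_{t\in F\setminus k}\psi(R(t)).$$

The term $R=0$ contributes $q-q_0$. Any other $R$ has $n$ poles with $1\le n\le q_0$. Its inner sum omits $q_0-n$ terms from the sum in (W2), so it is at least $-(2q_0-2)\sqrt q-q_0$. For $s\ge3$ we obtain
$$MD\ge q-M\big((2q_0-2)\sqrt q+q_0\big)>q-2q_0M\sqrt q.$$
Hence (1) implies $D>0$.

Condition (1) reads $s\ge6$ for $q_0=2$ and $s\ge8$ for $q_0=4$. In the four remaining cases of (d), apply Proposition 4 to a root $t$ of the polynomial below.

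| $(q_0,s)$ | $f$ | $A$ | $B$ |
|---|---|---|---|
| $(2,3)$ | $X^3+X^2+1$ | $X+1$ | $X$ |
| $(2,5),(4,5)$ | $X^5+X^4+X^3+X^2+1$ | $X^2+X+1$ | $X^2+X$ |
| $(4,7)$ | $X^7+X^4+X^3+X^2+1$ | $X^2+X+1$ | $X^3+X$ |

None of these $f$ has a root in $\mathbb F_4$. The last has none in $\mathbb F_8^*$ either, where it agrees with $X^2(X^2+X+1)$. So each is irreducible over $\mathbb F_2$, and also over $\mathbb F_4$ because its degree is odd. In each row $X^{q_0}+X$ divides $AB$. This completes the proof of (d). ∎

**Comparison with [8, Theorem 8].** Put $L=(q_0/2)^{q_0-1}$. That theorem asserts $\rho_s=3$ for odd $s\ge3$ satisfying
$$q-L(2q_0^2-7q_0+3)\sqrt q>L(4q_0-2)-q_0^2.$$
The right side is positive, so this forces $\sqrt q>L(2q_0^2-7q_0+3)$. Let $T=2q_0^2L$ be the right side of (1). Part (d) covers all such $s$:

- For $q_0=2$, it covers every odd $s\ge3$.
- For $q_0=4$, we get $2^s>56$, so $s>q_0$.
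- For $q_0=8$, we get $8^s>2^{40}$, so $q\ge2^{42}=T^2$.
- For $q_0\ge16$, we get $q>(25/32)^2T^2>T^2/2$. Both $q$ and $T^2$ are powers of 2, so $q\ge T^2$.

## 5. Odd characteristic

This section condenses the arguments of [8]. Let $q_0=2m+1$ and $\chi=\chi_F$. The discriminant of $P_{a,b}$ is
$$\big(t-(a+b)^2\big)\big(t-(a-b)^2\big).$$
As $a,b$ range over $k^*$, the pair $\big((a+b)^2,(a-b)^2\big)$ ranges over all pairs of distinct elements of $Q$. So Lemma 3 gives the criterion of [8, Theorem 5]:
$$t\text{ is deep}\iff\chi(t-u^2)\text{ has the same nonzero value for all }u\in k.\tag{4}$$
Now let $s\ge3$ be odd.

**Small $s$.** Suppose $t$ is deep, with minimal polynomial $g$ over $k$ of degree $d$. Since $s/d$ is odd,
$$\chi(u^2-t)=\chi_k\big(N_{F/k}(u^2-t)\big)=\chi_k\big(g(u^2)\big)\qquad(u\in k).$$
The polynomial $g(X^2)$ is squarefree because $t\ne0$. By (4) and (W1),
$$q_0=\Big|\sum_{u\in k}\chi_k\big(g(u^2)\big)\Big|\le1+(2s-2)\sqrt{q_0}.$$
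This proves the first assertion of (e).

**Large $s$.** If $q_0=3$, take $w\in F\setminus k$ and $t=1/(1-w^2)$. Then $t-1=w^2t$, so $t$ is deep by (4). For $q_0\ge5$, expand the product in
$$S=\sum_{z\in F}\ \prod_{b\in Q\setminus\{0\}}\big(1+\chi(1-bz)\big).$$
The set $Q\setminus\{0\}$ has $2^{m-1}$ subsets of odd size and $2^{m-1}-1$ nonempty subsets of even size. Their sizes add up to $m2^{m-1}$. So (W1) and (2) give
$$S\ge q-\big((m-3)2^{m-1}+2\big)\sqrt q-(2^{m-1}-1)>2^m.$$
The term $z=0$ equals $2^m$. Hence some $z\ne0$ satisfies $\chi(1-u^2z)\ge0$ for all $u\in k$.

Suppose $z\in Q$. Then for every $v\in k$, the element $1-v^2$ is a square in $F$, and hence in $k$ because $s$ is odd. The conic $v^2+w^2=1$ then has $2q_0-2>q_0+1$ points over $k$, which is impossible. So $z\notin Q$, and $t=1/z$ is deep by (4). This completes the proof of Theorem 2. ∎
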